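\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\proof}{\par\noindent{\em Proof.\ }}
\newcommand{\qed}{\hfill $\square$\par\smallskip}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hw}{\hat{w}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\adj}{adj}
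\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\aff}{aff}
\title{\bf\boldmath A determinant formula for Jackson integrals of type $BC_n$\\
with several coupling parameters\\ and its extension to arbitrary root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
The Wronskian of the Jackson integral of type $BC_n$ is evaluated as an explicit
product for any number $l$ of coupling parameters. The case $l=1$ is the
determinant formula of Ito and Noumi. For general $l$ the exponents involve the
Donaldson--Thomas invariants of the $l$-loop quiver. The formula is deduced from
a product theorem for all root systems, which is proved by examining the
determinant at $q=0$, at $q=\infty$ and at the roots of unity.
\end{abstract}

\section{Introduction}
Let $q$ be a complex number with $0<|q|<1$. We write
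$$
(u)_\infty=\prod_{i\ge0}(1-uq^i),\qquad (u)_k=(u)_\infty/(uq^k)_\infty\quad(k\in\bZ),
\qquad \theta(u)=(u)_\infty(q/u)_\infty .
$$
A double sign in an exponent stands for the product over both signs.

Bailey's ${}_6\psi_6$ sum and the Sears--Slater transformation say that a very
well-poised bilateral series spans a finite-dimensional space as its lattice of
summation varies. Aomoto and Ito \cite{AI1,AI2} studied the following multiple
version of such series. Fix integers $n\ge1$, $s\ge-1$, $l\ge0$, and parameters
$a_m=q^{\alpha_m}$ $(1\le m\le 2s+2)$ and $t_k=q^{\tau_k}$ $(1\le k\le l)$. Put
\begin{align*}
\Phi(z)&=\prod_{i=1}^n\prod_{m=1}^{2s+2}z_i^{\frac12-\alpha_m}
\frac{(qa_m^{-1}z_i)_\infty}{(a_mz_i)_\infty}
\prod_{k=1}^l\prod_{i<j}z_i^{1-2\tau_k}
\frac{(qt_k^{-1}z_iz_j^{\pm1})_\infty}{(t_kz_iz_j^{\pm1})_\infty},\\
\Theta_0(z)&=\prod_{i=1}^n\prod_{m=1}^{2s+2}\frac{z_i^{\frac12-\alpha_m}}{\theta(a_mz_i)}
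\prod_{k=1}^l\prod_{i<j}\frac{z_i^{1-2\tau_k}}{\theta(t_kz_iz_j^{\pm1})}.
\end{align*}
For the root system $C_n$, with Weyl group $W$ and $\rho=(n,\dots,1)$, let
$\Delta=z^{-\rho}\prod_{\alpha>0}(1-z^\alpha)$ and
$\Delta_\theta=z^{-\rho}\prod_{\alpha>0}\theta(z^\alpha)$. The {\em regularized
Jackson integral of type $BC_n$} of a $W$-invariant function $\varphi$ is
\begin{equation}\label{eq:Jackson}
\lla\varphi,z\rra=\frac{(1-q)^n}{\Theta_0(z)\Delta_\theta(z)}
\sum_{\nu\in\bZ^n}\varphi(zq^\nu)\Phi(zq^\nu)\Delta(zq^\nu).
\end{equation}
By \cite{AI1,AI2}, the associated system of $q$-difference equations has rank
$\binom Nn$, where
$$
N=s+(n-1)l .
$$
Its Wronskian was evaluated for $l=0$ in \cite{AI3}. For $l=1$ it was evaluated
at special points $z$ in \cite{AI4}, and at a family of points with free
parameters by Ito and Noumi \cite{IN1}. The counterparts of type $A$
\cite{TV,IN2} and for elliptic integrals \cite{IN3} also have a single coupling
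parameter. For $l,n\ge2$ the only evaluations known to us concern the few cases
of rank one; see \cite{Ito,OS}. In this paper we treat all $n$, $s$ and $l$.

We assume $N\ge n$ and put $S=N-n+1$. Let $B$ be the set of partitions $\lambda$
with at most $n$ parts and $\lambda_1\le S-1$, and let
$Z_{S,n}=\{\mu\in\mathbb N^S\,;\,\mu_1+\cdots+\mu_S=n\}$. Both sets have
$\binom Nn$ elements, and we order them lexicographically. For $x\in(\bC^*)^S$
and an arbitrary $t\in\bC^*$ we use the points of \cite{IN1},
$$
x_\mu=(x_1,x_1t,\dots,x_1t^{\mu_1-1},\ \dots,\ x_S,x_St,\dots,x_St^{\mu_S-1})
\qquad(\mu\in Z_{S,n}).
$$

For $l=1$ the integrands are the symplectic Schur functions
$\chi_\lambda=\cA z^{\lambda+\rho}/\cA z^\rho$, where
$\cA=\sum_{w\in W}\sgn(w)w$. For general $l$ these do not lead to a product (see
the remark in Section \ref{Section:6}), and we deform them as follows. Put
$$
c=(a_1^{-1},\dots,a_{2s+2}^{-1},t_1^{-1},\dots,t_l^{-1}).
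$$
Let $\cB$ be the family of linear forms on $\bR^n$ consisting of one copy of
$\{\pm\epsilon_i\}$ for each $m$, with $c_\beta=a_m^{-1}$, and one copy of
$\{\pm\epsilon_i\pm\epsilon_j\,;\,i<j\}$ for each $k$, with $c_\beta=t_k^{-1}$.
The hyperplanes $\beta(v)\in\bZ$ cut $\bR^n$ into relatively open cells. For a
cell $G$ we put
$$
U_G(z)=\prod_{\beta\in\cB}\big(q^{1+\lfloor\beta(v)\rfloor}c_\beta z^\beta\big)_\infty
\quad(v\in G),\qquad U=U_{\{0\}}.
$$
Let $g$ be the piecewise linear function interpolating $x^2/2$ at the integers,
and put
$$
h(v)=\frac12\sum_{\beta\in\cB}g(\beta(v)),\qquad
h^*(\mu)=\max_v\big(\la\mu,v\ra-h(v)\big).
$$
The convex function $h$ is affine on every cell and bends across every
hyperplane. So the maximum is attained exactly on the closure of one cell
$F(\mu)$. We define
\begin{equation}\label{eq:phi}
\psi_\mu=z^\mu\sum_{G\subset\overline{F(\mu)}}(-1)^{\dim G}\,U_G,\qquad
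\varphi_\lambda=\frac{\cA\psi_{\lambda+\rho}}{U\,\cA z^\rho}.
\end{equation}
The function $\varphi_\lambda$ is rational and $W$-invariant, and
$\varphi_\lambda U$ is holomorphic. It equals $\chi_\lambda$ if $c=0$ or if
$F(\lambda+\rho)=\{0\}$.

Next we describe the exponents. With $X_k=\sum_m a_m^{-k}$ and
$T_k=\sum_j t_j^{-k}$, define polynomials $\cE_j$ in $c$ by
\begin{equation}\label{eq:E}
\begin{split}
\sum_{j\ge1}\cE_jY^j={}&\frac{Y(X_1^2-X_2)}{2(1-YT_1)}
+\frac{Y^2T_1(T_1-1)}{1-YT_1}\Big(N-\frac1{1-YT_1}\Big)\\
&+\frac{Y^2(T_1^2-T_2)}{2(1-YT_1)(1-YT_2)}\Big(X_2-\frac{1-YT_1^2}{1-YT_1}\Big).
\end{split}
\end{equation}
Writing $\boldsymbol\mu$ for the M\"obius function, put also
$$
A_r=\frac1{a_1\cdots a_{2s+2}\,(t_1\cdots t_l)^{2n-r-1}},\qquad
\Omega_k=\frac1{k^2}\sum_{j\mid k}\boldsymbol\mu(k/j)(-1)^{(l-1)(k-j)}\binom{lj-1}{j-1}.
$$
By Reineke's formula \cite{Re}, the $\Omega_k$ are the Donaldson--Thomas
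invariants of the quiver with one vertex and $l$ loops. Binomial coefficients are
always read as polynomials in the upper entry.

\begin{thm}[Determinant formula]\label{thm:BC}
Define the numbers $e_m$, indexed by the monomials $c^m$, by
\begin{equation}\label{eq:e}
\sum_m e_mc^m=\sum_{j=1}^n\binom{N-j}{n-j}\cE_j
-\sum_{r=1}^n\binom{N-rl}{n-r}\sum_{k\mid r}(-1)^{(l-1)(r-k)}\,\Omega_kA_r^k .
\end{equation}
They are integers, and for sufficiently large $|a_m|$ and $|t_k|$ we have
\begin{equation}\label{eq:BC}
\begin{split}
\det\Big(\lla\varphi_\lambda,x_\mu\rra\Big)_{\lambda\in B,\ \mu\in Z_{S,n}}
={}&\big((1-q)(q)_\infty\big)^{n\binom Nn}\prod_m(qc^m)_\infty^{e_m}\\
&\times\prod_{k=1}^n\bigg[\prod_{r=0}^{n-k}\prod_{1\le i<j\le S}
\frac{\theta(t^{2r-(n-k)}x_i/x_j)\,\theta(t^{n-k}x_ix_j)}{t^rx_i}
\bigg]^{\binom{S+k-3}{k-1}}.
\end{split}
\end{equation}
If $(l-1)(n-1)\le1$, then $\varphi_\lambda=\chi_\lambda$ for all $\lambda\in B$.
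\end{thm}

The identity extends to other values of the parameters by analytic continuation.

\medskip\noindent
{\bf Example 1.} For $l=1$ and $t=t_1$, the right-hand side of \eqref{eq:e} becomes
\begin{equation}\label{eq:l=1}
\sum_{j=1}^n\binom{N-j}{n-j}\Big(t^{1-j}\sum_{m<m'}a_m^{-1}a_{m'}^{-1}
+s(t^{-j}-t^{-1})-A_j\Big).
\end{equation}
Formula \eqref{eq:BC} with these exponents is \cite[Theorem 1.2]{IN1}.

\medskip\noindent
{\bf Example 2.} For $n=l=2$ the integrands are the $\chi_\lambda$, the matrix has
size $\binom{s+2}2$, and $\prod_m(qc^m)_\infty^{e_m}$ equals
$$
\prod_{m<m'}\big(\tfrac q{a_ma_{m'}}\big)_\infty^{s+1}
\big(\tfrac q{t_1a_ma_{m'}}\big)_\infty\big(\tfrac q{t_2a_ma_{m'}}\big)_\infty
\prod_m\big(\tfrac q{t_1t_2a_m^2}\big)_\infty
\prod_{k=1}^2\frac{(qt_k^{-2})_\infty^{s+1}}{(qt_k^{-1})_\infty^{s+1}}\cdot
\frac{\big(\tfrac q{t_1t_2}\big)_\infty^{2s+1}(qA_2)_\infty}{(qA_1)_\infty^s(qA_2^2)_\infty}.
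$$

\begin{cor}\label{cor:Schur}
For every $l$, the determinant $\det(\lla\chi_\lambda,x_\mu\rra)$ is the
right-hand side of \eqref{eq:BC} times a rational function of $q$ and $c$ which
equals $1$ at $c=0$.
\end{cor}

The function $\lla\varphi,z\rra$ is a $W$-invariant theta function with
multipliers $(qz_i^2)^{1-S}$. Hence the interpolation functions $E_\mu(x;z)$ of
\cite[Theorem 1.3]{IN1} give a Sears--Slater expansion
$\lla\varphi,z\rra=\sum_\mu\lla\varphi,x_\mu\rra E_\mu(x;z)$ for every $l$.
Theorem \ref{thm:BC} shows that the $\binom Nn$ functionals
$\lla\,\cdot\,,x_\mu\rra$ in it are independent for generic parameters.

\medskip
The factorization is not special to $BC_n$. Take any reduced root system of rank
$n$, with Weyl group $W$, coroot lattice $L$, weight lattice $P$ and torus
$\bT=L\otimes\bC^*$. Let $\cB=O_1\sqcup O_2\sqcup\cdots$ be a finite family of
$W$-orbits of nonzero weights, repetitions being allowed, and put $c_\beta=c_j$
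for $\beta\in O_j$. Define
$$
\kappa\nu=\frac12\sum_{\beta\in\cB}\beta(\nu)\beta .
$$
We assume that $\cB$ spans $P\otimes\bR$, that $\cB=-\cB$ as a multiset, and that
$\la\kappa\nu,\nu\ra$ is even for all $\nu\in L$. We put
\begin{equation}\label{eq:S}
\cS f(z)=\sum_{\nu\in L}q^{\la\kappa\nu,\nu\ra/2}z^{\kappa\nu}f(zq^\nu),\qquad
\lla\varphi,z\rra=(1-q)^n\,\frac{\cS(\varphi\Delta U)(z)}{\Delta_\theta(z)} .
\end{equation}
In the $BC_n$ case $\kappa$ is multiplication by $2N+2$, and \eqref{eq:S} agrees
with \eqref{eq:Jackson}, because $\Phi=\Theta_0U$ and
$\Theta_0(zq^\nu)=q^{\la\kappa\nu,\nu\ra/2}z^{\kappa\nu}\Theta_0(z)$. The
definition \eqref{eq:phi} makes sense in general. The set $B$ now consists of the
$\lambda\in P$ such that $\kappa^{-1}(\lambda+\rho)$ lies in the open fundamental
alcove.

\begin{thm}[Product theorem]\label{thm:general}
Choose any points $z^{(1)},\dots,z^{(|B|)}\in\bT$ and put
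$\cD(c)=\det(\lla\varphi_\lambda,z^{(i)}\rra)_{\lambda,i}$. There are integers
$e_m$ $(m\ne0)$, almost all zero and depending only on the root system and $\cB$,
such that near $c=0$
$$
\cD(c)=\cD(0)\prod_m(qc^m)_\infty^{e_m}.
$$
They are given explicitly by Proposition \ref{prop:W}.
\end{thm}

For the proof we regard the Taylor coefficients of $\cD(c)/\cD(0)$ as rational
functions of $q$. Section \ref{Section:2} controls them at $0$ and $\infty$.
Section \ref{Section:3} finds their remaining poles, which forces a product
expansion. Section \ref{Section:4} computes the exponents for any root system, and
Section \ref{Section:5} sums the result for $BC_n$. The statements above are
deduced in Section \ref{Section:6}.

Several ideas come from elsewhere. The weights with $F(\mu)=\{0\}$ are the interior
points of a zonotope like those used in \cite{SV,HS}. Determining a rational
function by bounds at $0$ and $\infty$ is the rigidity method of equivariant
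$K$-theory \cite{Ok}. Bethe equations in the $d$th powers of the parameters appear
at $d$th roots of unity in \cite{KS}, and the resulting product expansion
resembles that of the admissible series of \cite{KoSo}. The factors of
\eqref{eq:BC} that do not involve $c$ are taken from the known case $l=1$. We do
not treat elliptic integrals, and we give no closed form for the rational function
in Corollary \ref{cor:Schur}.

\section{\boldmath Behavior of the determinant at $q=0$ and $q=\infty$}
\label{Section:2}
Sections \ref{Section:2}--\ref{Section:4} are in the setting of Theorem
\ref{thm:general}. The affine Weyl group $\hW=W\ltimes L$ acts on $P$, where
$\nu\in L$ translates by $\kappa\nu$. It acts on functions, where $\nu$ sends $f$
to the $\nu$th term of $\cS f$. Thus $\cS\cA=\sum_{\hw}\sgn(\hw)\hw$. Since
$h(v)-\frac12\la\kappa v,v\ra$ is $W$-invariant and $L$-periodic, we have
\begin{equation}\label{eq:equiv}
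\hw\big(q^{h^*(\mu)}z^\mu\big)=q^{h^*(\hw\mu)}z^{\hw\mu},\qquad
\dim F(\hw\mu)=\dim F(\mu).
\end{equation}
Put $\Lambda=B+\rho$. A weight is either fixed by a reflection of $\hW$, or lies
in the free orbit of a unique element of $\Lambda$. So for a Laurent polynomial
$f$ there is a unique row vector $\pi(f)$, with entries in $\bC[q^{\pm1}]$, such
that
$$
\cS\cA f=\sum_{\mu\in\Lambda}\pi_\mu(f)\,\cS\cA z^\mu .
$$
We extend $\pi$ coefficientwise to $\bC(q)[P][[c]]$. It satisfies
$\pi(\hw f)=\sgn(\hw)\pi(f)$. Define
$$
M=\big(\pi_{\mu'}(\psi_\mu)\big)_{\mu,\mu'\in\Lambda},\qquad
D=\det M\in\mathbb Q(q)[[c]].
$$
By Euler's relation for polytopes, $\psi_\mu=z^\mu$ and $D=1$ at $c=0$.

\begin{lem}\label{lem:conv}
The function $\cD(c)$ is holomorphic near $c=0$, with Taylor series $\cD(0)D$.
\end{lem}
\proof
We have $\kappa\nu=\sum_{\beta(\nu)<0}\beta(\nu)\beta$, and for $k\ge0$
$$
q^{k^2/2}z^{-k\beta}(q^{1-k}c_\beta z^\beta)_\infty
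=q^{k/2}(qc_\beta z^\beta)_\infty\prod_{i=0}^{k-1}(q^iz^{-\beta}-c_\beta).
$$
Let $r>0$, let all $|c_j|\le r$, and let $z$ stay in a compact set. Then the
$\nu$th term of $\cS(z^\mu U)$ is at most a constant times
\begin{equation}\label{eq:bound}
|q|^{\la\mu,\nu\ra}\prod_{\beta(\nu)<0}\big(r|q|^{1/2}\big)^{|\beta(\nu)|}.
\end{equation}
For small $r$ the series converges uniformly and may be expanded termwise in $c$.
The same holds for $\cS\cA\psi_\mu$, since $\psi_\mu$ is a Laurent polynomial
times $U|_{c\to q^kc}$ for large $k$. As in the Weyl--Kac character formula, a
holomorphic $\hW$-antiinvariant function is divisible by $\Delta_\theta$. Finally
$\varphi_\lambda\Delta U=\pm\cA\psi_{\lambda+\rho}$ with a fixed sign, so the
matrix defining $\cD(c)$ is $M$ times the matrix defining $\cD(0)$. \qed

The functions $\psi_\mu$ were chosen to make the next lemma true.

\begin{lem}\label{lem:limits}
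Every Taylor coefficient of $D-1$ vanishes at $q=0$ and is bounded as $q\to\infty$.
\end{lem}
\proof
We may take $q>0$. Fix $\mu\in\Lambda$ and put $F=F(\mu)$. For
$k=(k_\beta)\in\mathbb N^{\cB}$ put $\mu'=\mu+\sum k_\beta\beta$. Euler's
expansion of $(u)_\infty$ gives
$$
q^{h^*(\mu)}\psi_\mu=\sum_k\omega_k(q)\prod_\beta(-c_\beta)^{k_\beta}\cdot
q^{h^*(\mu')}z^{\mu'},\qquad
\omega_k(q)=\frac{\sum_{G\subset\overline F}(-1)^{\dim G}q^{E(G)}}{\prod_\beta(q)_{k_\beta}},
$$
where
$$
E(G)=h^*(\mu)-h^*(\mu')+\sum_\beta\sum_{i=1}^{k_\beta}\big(\lfloor\beta(v)\rfloor+i\big)
\qquad(v\in G).
$$
Note that $\omega_0=1$. We claim the following.
\begin{itemize}
\item[(a)] $\omega_k(q)$ is bounded as $q\to\infty$.
\item[(b)] $\omega_k(q)$ has a finite limit as $q\to0$. The limit is $0$ if
$k\ne0$ and $\dim F(\mu')\ge\dim F$.
\end{itemize}
This suffices. Indeed, conjugate $M$ by the diagonal matrix $(q^{h^*(\mu)})$. By
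\eqref{eq:equiv} the result is coefficientwise bounded at $\infty$, and its limit
at $0$ is unitriangular with respect to $\dim F(\mu)$.

For $v\in\overline F$ we have
$h^*(\mu')\ge\la\mu',v\ra-h(v)=h^*(\mu)+\sum k_\beta\beta(v)$. Hence
$E(G)\le\sum\binom{k_\beta+1}2$, which is the degree of the denominator. This
proves (a).

For (b), take $v\in F$ and $v'\in F(\mu')$, and put
$j_\beta=\lfloor\beta(v)\rfloor+1$. The function
$f=h^*(\mu)-\la\mu,\cdot\,\ra+h$ is nonnegative and vanishes exactly on
$\overline F$. Adding up the jumps of its slope on the segment from $v$ to $v'$,
we get
$$
f(v')=\sigma+\sum_\beta\sum_{i\ge0}\big(\beta(v')-j_\beta-i\big)_+ .
$$
Here $x_+=\max(x,0)$, and $\sigma\ge0$ is the initial slope. If $\sigma=0$, then
$v'$ lies in the affine span $\aff F$. Since
$h^*(\mu)-h^*(\mu')=f(v')-\sum k_\beta\beta(v')$, it follows that
\begin{equation}\label{eq:EF}
E(F)=\sigma+\sum_\beta\Big(\sum_{0\le i<k_\beta}\big(j_\beta+i-\beta(v')\big)_+
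+\sum_{i\ge k_\beta}\big(\beta(v')-j_\beta-i\big)_+\Big)\ge0 .
\end{equation}
Moreover $E(G)-E(F)$ is the sum of the $k_\beta$ over those $\beta$ which equal
$j_\beta$ on $G$. So the limit exists, and it is $0$ unless $E(F)=0$.

Suppose that $E(F)=0$, $k\ne0$ and $\dim F(\mu')\ge\dim F$. Then $\sigma=0$ for
every $v'\in F(\mu')$, so $F(\mu')$ is open in $\aff F$. If $\beta(v')$ is an
integer, then $\beta$ is constant on $F(\mu')$ and hence on $\aff F$. Therefore
$\beta(v')\ne j_\beta$ for all $\beta$, and \eqref{eq:EF} shows that $k_\beta>0$
exactly when $\beta(v')>j_\beta$. Inside $\aff F$, the polytope $\overline F$ is
defined by the inequalities $\beta\le j_\beta$. Thus $v'\notin\overline F$, and
$E(G)=0$ exactly when $v'$ lies in the tangent cone of $\overline F$ along $G$.
The Brianchon--Gram relation \cite{BR} says that the indicator functions of these
cones, taken with signs $(-1)^{\dim G}$, add up to the indicator function of
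$\overline F$. Hence the limit is $0$. \qed

\section{Roots of unity and the product expansion}
\label{Section:3}
We consider the {\em Bethe equations}
\begin{equation}\label{eq:Bethe}
b_\nu(z;c):=z^{\kappa\nu}\prod_{\beta\in\cB}(1-c_\beta z^\beta)^{-\beta(\nu)}=1
\qquad(\nu\in L).
\end{equation}
At $c=0$ the solutions are simple and form the dual group of $P/\kappa L$. Each
lifts uniquely to a solution $Z(c)$ over $\bC[[c]]$, with the same stabilizer in
$W$. Let $\cZ$ be the set of these lifts, and let $\cZ'$ represent the free
$W$-orbits in $\cZ$. Since $L$ is the coroot lattice, the stabilizer of any point
of $\bT$ is generated by reflections. So the sign character occurs $|\cZ'|$ times
in the space of functions on $\cZ$. By Fourier transformation this space is
$\bC[P/\kappa L]$, where the sign character occurs $|\Lambda|$ times. Thus
\begin{equation}\label{eq:count}
|\cZ'|=|\Lambda| .
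\end{equation}
We put
$$
R_j(c)=\prod_{Z\in\cZ'}\prod_{\beta\in O_j}\big(1-c_jZ(c)^\beta\big),
$$
and for an integer $d\ge1$ we write $c^{[d]}=(c_1^d,c_2^d,\dots)$.

\begin{lem}\label{lem:root}
Let $D'$ be obtained from $D$ by $c_j\to q^dc_j$. Then
$D/D'\in\bC[q^{\pm1}][[c]]$, and its value at a primitive $d$th root of unity
$q=\zeta$ is $R_j(c^{[d]})$.
\end{lem}
\proof
Put $\mathcal M=\bC[q^{\pm1}][P][[c]]$. It contains $f_\mu=\psi_\mu/U$. It is
stable under the twisted action $\hw*f=U^{-1}\hw(Uf)$, because
$$
(\nu*f)(z)=q^{\la\kappa\nu,\nu\ra/2}z^{\kappa\nu}
\prod_\beta(qc_\beta z^\beta)_{\beta(\nu)}^{-1}\cdot f(zq^\nu).
$$
Let $\mathcal N$ consist of the $c$-adically convergent sums of elements
$\hw*f-\sgn(\hw)f$ with $f\in\mathcal M$. The map $f\mapsto\pi(Uf)$ kills
$\mathcal N$. The $f_\mu$ $(\mu\in\Lambda)$ generate $\mathcal M/\mathcal N$ over
$\bC[q^{\pm1}][[c]]$. This holds at $c=0$ by \eqref{eq:equiv}, and then in general
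by successive approximation.

Let a prime denote the substitution $c_j\to q^dc_j$. We have $U=\phi\,U'$ with
$\phi=\prod_{\beta\in O_j}(qc_jz^\beta)_d$. Choose a matrix $C$ over
$\bC[q^{\pm1}][[c]]$ such that
\begin{equation}\label{eq:C}
\phi f_\mu\equiv\sum_{\lambda\in\Lambda}C_{\mu\lambda}f'_{\lambda}\pmod{\mathcal N'}.
\end{equation}
Then $M=CM'$, so $D/D'=\det C$. This proves the first assertion.

Now put $q=\zeta$. The primes disappear from \eqref{eq:C}, and
$$
\phi=\prod_{\beta\in O_j}(1-c_j^dz^{d\beta}),\qquad
(d\nu)*f=b_\nu(z^d;c^{[d]})\,f .
$$
The second formula uses the evenness of $\kappa$. For $Z\in\cZ'$ choose a point
$z_Z$ over $\bC[[c]]$ with $z_Z^d=Z(c^{[d]})$. By \eqref{eq:Bethe}, the functional
$$
\ell_Z(f)=\sum_{\hw\in dL\backslash\hW}\sgn(\hw)\,(\hw*f)(z_Z)
$$
is well defined. It kills $\mathcal N$, and $\ell_Z(\phi f)=\phi(z_Z)\ell_Z(f)$.
By \eqref{eq:C}, the vector $(\ell_Z(f_\mu))_\mu$ is therefore multiplied by
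$\phi(z_Z)$ under $C|_{q=\zeta}$.

At $c=0$, the functional $\ell_Z$ is a combination, with nonzero coefficients, of
the evaluations at the points $w(z_Z\zeta^\nu)$, where $w\in W$ and
$\nu\in L/dL$. These points are distinct for distinct triples $(Z,w,\nu)$, since
the orbits of the $Z$ are free and disjoint. So the $\ell_Z$ are linearly
independent at $c=0$. As the $f_\mu$ generate, the matrix $(\ell_Z(f_\mu))$, which
is square by \eqref{eq:count}, is invertible. Hence
$\det C|_{q=\zeta}=\prod_Z\phi(z_Z)=R_j(c^{[d]})$. \qed

We write $\partial_j=c_j\,\partial/\partial c_j$ and
$\Li_2(u)=\sum_{k\ge1}u^k/k^2$.

\begin{thm}\label{thm:formal}
There are integers $e_m$ such that $D=\prod_{m\ne0}(qc^m)_\infty^{e_m}$ as a formal
power series in $c$. The series $\cW=\sum_me_m\Li_2(c^m)$ satisfies
$\partial_j\cW=-\log R_j$ for all $j$.
\end{thm}
\proof
Write $\log D=\sum_{m\ne0}L_m(q)c^m$. Lemma \ref{lem:root} with $d=1$ gives
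$(1-q^{m_j})L_m\in\bC[q^{\pm1}]$. So the poles of $L_m$ in $\bC^*$ are simple and
lie at roots of unity. Define $\cW=\lim_{q\to1}(q-1)\log D$, and expand it
uniquely as $\sum e_m\Li_2(c^m)$ with $e_m\in\bC$. The same lemma gives
$\partial_j\cW=-\log R_j$, that is, $R_j=\prod_m(1-c^m)^{m_je_m}$.

Put $\Pi=\prod_m(qc^m)_\infty^{e_m}$ and $\log\Pi=\sum\tilde L_m(q)c^m$. Each
$\tilde L_m$ is a linear combination of functions $q^k/(1-q^k)$. At a primitive
$d$th root of unity $\zeta$, the quotient $\Pi/\Pi'=\prod_m(qc^m)_{dm_j}^{e_m}$
takes the value $R_j(c^{[d]})$, and so does $D/D'$. Hence
$(1-q^{dm_j})(L_m-\tilde L_m)$ vanishes at $\zeta$. Choosing $j$ with $m_j>0$, we
see that $L_m-\tilde L_m$ has no pole at $\zeta$. This rational function thus has
no pole in $\bC^*$. By Lemma \ref{lem:limits} it vanishes at $0$ and is bounded at
$\infty$, so it is zero. Therefore $D=\Pi$.

The coefficient of $q^1$ in $\Pi$ is $-\sum e_mc^m$. The entries of $M$ lie in
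$\bZ((q))[[c]]$, so $e_m\in\bZ$. \qed

\section{Explicit expression for the exponents}
\label{Section:4}
Fix $w\in W$ and a connected component $\Gamma$ of its fixed locus $\bT^w$.
Assume that $\Gamma$ contains a solution $z_0$ of \eqref{eq:Bethe} at $c=0$.
Identify the fixed lattice $L^w$ with $\bZ^r$, so that
$\Gamma=\{z_0z\,;\,z\in(\bC^*)^r\}$. In this section $\beta\in\bZ^r$ and
$\kappa=\frac12\sum\beta\otimes\beta$ denote the restrictions to $L^w$. Put
$$
u_\beta=c_\beta z_0^\beta,\qquad
V=\sum_{\beta\in\cB}\Li_2(u_\beta z^\beta)=\sum_{\gamma\in\bZ^r}V_\gamma z^\gamma,
$$
where the root of unity $z_0^\beta$ is computed with the unrestricted weight.
Averaging over the group generated by $w$ maps $L$ onto a lattice
$L'\supset\bZ^r$. Let $\iota=[L':\bZ^r]$. Each function $c_\beta z^\beta$ on
$\Gamma$ depends only on the $w$-orbit of $\beta$. So on $\Gamma$ the Bethe
equations read
$$
b_\xi=z^{\kappa\xi}\prod_\beta(1-u_\beta z^\beta)^{-\beta(\xi)}=1\qquad(\xi\in L'),
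$$
and the exponents become integers once equal factors are collected. With the same
convention, for $\xi\ne0$ we put
$$
\eta_\xi=\prod_{\beta(\xi)<0}(-u_\beta)^{-\beta(\xi)},\qquad
\kappa_\xi=\frac12\sum_{\beta(\xi)=0}\beta\otimes\beta .
$$
Since $\kappa_\xi\xi=0$, the adjugate matrix has the form
$\adj\kappa_\xi=\delta(\xi)\,\xi\otimes\xi$ with a scalar $\delta(\xi)$. Let
$\Gr$ be the Gram determinant with respect to $\kappa^{-1}$, and define
\begin{equation}\label{eq:WGamma}
\cW_{w,\Gamma}=\frac{\det\kappa}\iota\sum_{p\ge0}\frac1{(p+1)!}
\sum_{\gamma_0+\cdots+\gamma_p=0}\Gr(\gamma_1,\dots,\gamma_p)V_{\gamma_0}\cdots V_{\gamma_p}
-\frac1\iota\sum_{0\ne\xi\in L'}\delta(\xi)\eta_\xi .
\end{equation}

\begin{prop}\label{prop:W}
We have
$$
\sum_me_m\Li_2(c^m)=\frac1{|W|}\sum_{w\in W}\sgn(w)\sum_\Gamma\cW_{w,\Gamma}.
$$
\end{prop}
\proof
Fix $j$ and put $f=-\sum_{\beta\in O_j}\log(1-c_jz^\beta)$ on $\bT$. On $\Gamma$
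this is $\partial_jV$. The signs of the elements of a nontrivial stabilizer add
up to $0$. So Theorem \ref{thm:formal} gives
$$
\partial_j\cW=\sum_{Z\in\cZ'}f(Z)=\frac1{|W|}\sum_w\sgn(w)\sum_{Z\in\cZ,\ wZ=Z}f(Z).
$$
Both sides of the proposition vanish at $c=0$. It is therefore enough to show
that the sum of $f(Z)$ over the solutions in $\Gamma$ is
$\partial_j\cW_{w,\Gamma}$.

Let $\nabla$ be the gradient in $\log z$. In the formal coordinates
$\tilde z=z\exp(\kappa^{-1}\nabla V)$ we have $b_\xi=\tilde z^{\kappa\xi}$. The
solutions then form a finite group of order $\det\kappa/\iota$. The logarithmic
Jacobian of the change of coordinates is $\det J/\det\kappa$, where
$$
J=\kappa+\sum_\gamma V_\gamma z^\gamma\,\gamma\otimes\gamma
=\kappa+\sum_\beta s_\beta\,\beta\otimes\beta,\qquad
s_\beta=\frac{u_\beta z^\beta}{1-u_\beta z^\beta}.
$$
We use orthogonality of characters in $\tilde z$ and then change variables in the
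constant term, as in multivariate Lagrange inversion \cite{Go}. This gives
\begin{equation}\label{eq:Poisson}
\sum_{Z\in\cZ\cap\Gamma}f(Z)=\frac1\iota\sum_{\xi\in L'}\CT\big[f\,b_\xi\det J\big].
\end{equation}
By the Cauchy--Binet formula,
$$
\det J=\det\kappa\sum_p\frac1{p!}\sum_{\gamma_1,\dots,\gamma_p}
\Gr(\gamma_1,\dots,\gamma_p)\prod_{i=1}^pV_{\gamma_i}z^{\gamma_i}.
$$
If $\gamma_0+\cdots+\gamma_p=0$, the Gram determinant is symmetric in all $p+1$
vectors. So the term $\xi=0$ of \eqref{eq:Poisson} is $\partial_j$ of the first
sum in \eqref{eq:WGamma}.

Let $\xi\ne0$. We have $\nabla b_\xi=b_\xi J\xi$, and the rows of the adjugate of
a Hessian matrix have divergence zero. Integration by parts gives
\begin{equation}\label{eq:parts}
\CT[f\,b_\xi\det J]\,\xi=\CT[f\,(\adj J)\nabla b_\xi]=-\CT[b_\xi\,(\adj J)\nabla f].
\end{equation}
Here $\nabla f=\sum_{\beta\in O_j}s_\beta\beta$. By Cramer's rule, a monomial in
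the $s_\beta$ occurs in $(\adj J)\nabla f$ only if its weights are linearly
independent. In particular no factor is repeated. Now write
$$
b_\xi=\eta_\xi\prod_{\beta(\xi)<0}(1-u_\beta^{-1}z^{-\beta})^{-\beta(\xi)}
\prod_{\beta(\xi)>0}(1-u_\beta z^\beta)^{-\beta(\xi)} .
$$
The first product cancels the denominators of the
$s_\beta=-(1-u_\beta^{-1}z^{-\beta})^{-1}$ with $\beta(\xi)<0$. So the last
bracket in \eqref{eq:parts} contains only monomials $z^\gamma$ with
$\gamma(\xi)\ge0$. Its part with $\gamma(\xi)=0$ is obtained by replacing $b_\xi$
by $\eta_\xi$, and $s_\beta$ by $0$ if $\beta(\xi)>0$ and by $-1$ if
$\beta(\xi)<0$. This turns $J$ into
$\kappa_\xi+\sum_{\beta(\xi)=0}s_\beta\,\beta\otimes\beta$. The adjugate of that
matrix has constant term $\adj\kappa_\xi$, since a nonempty product of $s_\beta$
with independent weights has no constant term. Therefore
$$
\CT[f\,b_\xi\det J]=-\delta(\xi)\eta_\xi\sum_{\beta\in O_j,\ \beta(\xi)<0}|\beta(\xi)|
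=-\delta(\xi)\,\partial_j\eta_\xi ,
$$
which accounts for the second sum in \eqref{eq:WGamma}. \qed

\begin{cor}\label{cor:finite}
Only finitely many $e_m$ are nonzero.
\end{cor}
\proof
In the first sum of \eqref{eq:WGamma} write $\gamma_i=k_i\beta_i$ with $k_i>0$.
Fix $\beta_0,\dots,\beta_p$, with $\beta_1,\dots,\beta_p$ independent. The
possible tuples $(k_i)$, if any, are the multiples of one tuple, and their terms
add up to a constant times one dilogarithm. In the second sum, $\delta(\xi)\ne0$
only if the weights orthogonal to $\xi$ span a hyperplane. This leaves finitely
many rays, and each gives one dilogarithm. So $\cW$ is a finite linear combination
of series $\Li_2(\omega c^m)$, with roots of unity $\omega$.

Hence only multiples of finitely many primitive $m$ occur. For each such $m$, the
sum $\sum_{i\mid k}i^2e_{im}$ is $k^2$ times the coefficient of $c^{km}$ in $\cW$,
so it is bounded in $k$. M\"obius inversion gives $e_{km}=O(1/k)$. These numbers
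are integers, so they vanish for large $k$. \qed

\section{\boldmath Exponents of type $BC_n$}
\label{Section:5}
We now evaluate Proposition \ref{prop:W} for the $BC_n$ integral. Put $K=2N+2$.
A signed permutation splits into positive and negative cycles. Up to conjugation,
a component $\Gamma$ has the following form. The coordinates in the $i$th positive
cycle, of length $d_i$, all equal $z_i$. Those in a negative cycle all equal $1$
or all equal $-1$. Let $p_\pm$ be the number of coordinates fixed at $\pm1$. We
take for $z_0$ the point with all $z_i=1$. Then
$$
\kappa=K\,\mathrm{diag}(d_i),\qquad L'=\bigoplus_id_i^{-1}\bZ,\qquad\iota=\prod_id_i .
$$
With $\sigma_k=2p_++2(-1)^kp_-$, we have
\begin{align*}
V=\sum_{k\ge1}\frac1{k^2}\bigg[&\sum_id_i(X_k+\sigma_kT_k)(z_i^k+z_i^{-k})
+\sum_i\binom{d_i}2T_k(z_i^{2k}+2+z_i^{-2k})\\
&+\sum_{i<j}d_id_jT_k(z_i^k+z_i^{-k})(z_j^k+z_j^{-k})+Q_k\bigg],
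\end{align*}
where $Q_k=\sigma_kX_k+T_k(\frac12\sigma_k^2-2p_+-2p_-)$.

By the exponential formula, the operation $|W|^{-1}\sum_w\sgn(w)\sum_\Gamma$
amounts to summing over finite collections of cycles and taking the coefficient of
$y^n$. A positive cycle of length $d$ has weight $(-1)^{d-1}y^d/(2d)$. A negative
cycle, with either of its two values, has weight $(-1)^dy^d/(2d)$.

For a polynomial $e(c)$ without constant term we write
$\Li[e]=\sum_{k\ge1}k^{-2}e(c^{[k]})$.

\begin{lem}\label{lem:circuits}
The first sum in \eqref{eq:WGamma} contributes
$\Li\big[\sum_{j=1}^n\binom{N-j}{n-j}\cE_j\big]$ to $\cW$.
\end{lem}
\proof
We keep $K$ fixed while summing over collections of all sizes. Put $Y=y/(1+y)$
and $\{f\}=\sum_{d\ge1}(-1)^{d-1}f(d)y^d$, so that
$$
\{1\}=Y,\qquad\{d\}=Y(1-Y),\qquad\{d^2\}=Y(1-Y)(1-2Y).
$$
Put $G_k=T_k/(1-YT_k)$ and $H_k=(1-Y)G_k-T_k$. Symbols with a nonintegral index
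are zero.

A positive cycle not involved in $\gamma_0,\dots,\gamma_p$ contributes the factor
$K$ to $\det\kappa/\iota$. Such cycles sum to $(1+y)^{N+1}$. The negative cycles
of each value sum to $(1+y)^{-1/2}$. We take out the total factor $(1+y)^N$. What
remains of the negative cycles is a formal expectation $\mathbb E$, under which
$p_+$ and $p_-$ are independent, with mean $-Y/2$ and variance $-Y(1-Y)/2$.

In a nonzero term, $\gamma_0,\dots,\gamma_p$ are distinct and form a minimal
dependent set. So we may drop $1/(p+1)!$ and sum over sets. Regard the positive
cycles as the vertices of a signed graph. The description of the circuits of a
signed graph \cite{Za} leaves three cases. Below, $v_1,v_2,\dots$ and
$v_1',v_2',\dots$ are vectors $\pm\epsilon_i$ belonging to distinct vertices.

\smallskip
(i) {\em The zero vector.} The constant term of $V$ contributes
$k^{-2}\big(Q_k+(N+1)\{d-1\}T_k\big)$ for each $k$.

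\smallskip
(ii) {\em A balanced cycle} $k(v_1-v_2),\dots,k(v_j-v_1)$ with $j\ge2$. Each set
has $2j$ such descriptions. The $j$ vertices contribute $k^{2j-2}K\sum d_i$ to
$\det\kappa\cdot\Gr$. Each vertex also has its cycle weight, a factor $1/d$ from
$\iota$, a factor $d^2$ from $V$, and two signs. The product of these is
$(-1)^{d-1}y^d$. So the contribution is
$$
\frac{N+1}{k^2}\sum_{j\ge2}\{d\}Y^{j-1}T_k^j=\frac{N+1}{k^2}\{d\}(G_k-T_k).
$$
Together, (i) and (ii) give $k^{-2}(Q_k+(N+1)YH_k)$.

\smallskip
(iii) {\em A path} $-kv_1,\,k(v_1-v_2),\dots,k(v_{j-1}-v_j),\,kv_j$ with $j\ge1$.
If $k$ is even, each end vector $kv$ may be replaced by an unbalanced cycle
$$
\tfrac k2(v-v_1'),\ \tfrac k2(v_1'-v_2'),\ \dots,\ \tfrac k2(v_i'+v)\qquad(i\ge1).
$$
The path and each unbalanced cycle can be read in two directions. The vertices
involved contribute $\det(\gamma_1,\dots,\gamma_p)^2$ to $\det\kappa\cdot\Gr$.
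This is $k^{2j}$, times $(k/2)^{2i}$ for each unbalanced cycle. Summing over the
unbalanced cycles at an end vertex of length $d$ thus has the effect of adding
$$
\frac{d^2}2\cdot\frac4{k^2}\sum_{i\ge1}Y^iT_{k/2}^{i+1}=\frac{2d^2}{k^2}(G_{k/2}-T_{k/2})
$$
to the coefficient $V_{kv}=k^{-2}\big(d(X_k+\sigma_kT_k)+2d(d-1)T_{k/2}\big)$. The
sum is $k^{-2}d\,f_k(d)$, where
$$
f_k(d)=X_k+\sigma_kT_k+2(dG_{k/2}-T_{k/2}).
$$
Separating $j=1$ from $j\ge2$, we find that (iii) contributes
$\frac12k^{-2}\big(\{f_k^2\}+G_k\{f_k\}^2\big)$.

\smallskip
Put $\bar f=X_k+\sigma_kT_k+2H_{k/2}$. Then $\{f_k\}=Y\bar f$ and
$\{f_k^2\}=Y\bar f^2-4Y^2(1-Y)G_{k/2}^2$. The three cases add up to
$\sum_kk^{-2}\Xi_k$, where
$$
\Xi_k=\mathbb E\Big[\frac{Y\bar f^2}{2(1-YT_k)}+Q_k\Big]-2Y^2(1-Y)G_{k/2}^2+(N+1)YH_k .
$$
The variable $\sigma_k$ has variance $-4Y(1-Y)$, and its square occurs with
coefficient $G_k/2$. This variance and the term $-2T_k(p_++p_-)$ together
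contribute $-2YH_k$. The mean of $\sigma_k$ is $0$ for odd $k$ and $-2Y$ for even
$k$. Hence for odd $k$
$$
\Xi_k=\frac{YX_k^2}{2(1-YT_k)}+(N-1)YH_k ,
$$
and for $k=2i$ one must add
$$
2Y\Big[\frac{(X_{2i}+H_i-1)(H_i-1)}{1-YT_{2i}}+2H_i-1-Y(1-Y)G_i^2\Big].
$$
Thus $\sum_kk^{-2}\Xi_k=\Li[\cE]$, coefficientwise in $Y$, with
$$
\cE=\frac{YX_1^2}{2(1-YT_1)}+(N-1)YH_1
+\frac Y2\Big[\frac{(X_2+H_1-1)(H_1-1)}{1-YT_2}+2H_1-1-Y(1-Y)G_1^2\Big].
$$
This is the series \eqref{eq:E}, because
$$
H_1-1=-\frac{1-YT_1^2}{1-YT_1},\qquad
2H_1-1-Y(1-Y)G_1^2=-\frac{1-YT_1^2+2Y^2T_1^2(T_1-1)}{(1-YT_1)^2}.
$$
Finally, the coefficient of $y^n$ in $(1+y)^NY^j$ is $\binom{N-j}{n-j}$. \qed

\begin{lem}\label{lem:rays}
The second sum in \eqref{eq:WGamma}, with its sign, contributes to $\cW$ the series
$$
-\sum_{r=1}^n\binom{N-rl}{n-r}\sum_{k\mid r}(-1)^{(l-1)(r-k)}\,\Omega_k\Li_2(A_r^k).
$$
\end{lem}
\proof
The matrix $\kappa_\xi$ is block diagonal according to the values $|\xi_i|$, and
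every block with a nonzero value is singular. So $\delta(\xi)=0$ unless there is
only one nonzero value. Suppose that it is taken on $j$ positive cycles of total
length $r$. It is then $k/r$, where $k=\sum d_i|\xi_i|$ is a positive integer. Put
$p=\gcd(r,k)$. The condition $\xi\in L'$ says that $r/p$ divides the lengths of
these $j$ cycles. Counting the weights with $\beta(\xi)<0$, we get
$$
\eta_\xi=(-1)^{lk(r-1)}A_r^k .
$$
The block with value zero is $(2(N-rl)+2)\,\mathrm{diag}(d_i)$. As in the previous
proof, its cycles and the negative cycles sum to $(1+y)^{N-rl}$. They give the
factor $\binom{N-rl}{n-r}$.

Up to signs, the other block is the Laplacian of the complete graph on $j$
vertices with edge weights $ld_id_{i'}$. By the matrix-tree theorem and Cayley's
formula, its principal cofactors equal $l^{j-1}r^{j-2}\prod d_i$. So it
contributes $l^{j-1}r^j/k^2$ to $\delta(\xi)/\iota$. Summing over the lengths and
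over the $2^j$ signs of the $\xi_i$, we obtain
$$
\sum_{j\ge1}\frac{l^{j-1}r^j}{j!\,k^2}\,[y^r]
\Big(\sum_{(r/p)\mid d}\frac{(-1)^{d-1}y^d}d\Big)^j
=\frac{[y^r]\big(1-(-y)^{r/p}\big)^{lp}}{lk^2}
=\frac{(-1)^{r+p}}{k^2}\binom{lp-1}{p-1}.
$$
The outer terms are polynomials in $l$, so the result also holds for $l=0$.

If $r$ is odd then $p$ is odd, and if $r$ is even then $k\equiv p\pmod2$. In both
cases $(-1)^{r+p+lk(r-1)}=(-1)^{(l-1)(r-p)}$. The definition of $\Omega_i$ gives
$$
(-1)^{(l-1)(r-p)}\binom{lp-1}{p-1}=\sum_{i\mid p}(-1)^{(l-1)(r-i)}\,i^2\,\Omega_i .
$$
We multiply this by $A_r^k/k^2$ and sum over $k$ to obtain the assertion. \qed

\section{Proofs of the main theorems}
\label{Section:6}
{\bf Proof of Theorem \ref{thm:general}.} By Lemma \ref{lem:conv} and Theorem
\ref{thm:formal}, the two sides have the same Taylor series. The product is finite
by Corollary \ref{cor:finite}, so both sides are holomorphic near $c=0$. \qed

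\medskip\noindent
{\bf Proof of Theorem \ref{thm:BC}.} Proposition \ref{prop:W} and Lemmas
\ref{lem:circuits} and \ref{lem:rays} show that the exponents in Theorem
\ref{thm:general} are given by \eqref{eq:e}.

For small dominant $v$ we have $h(v)=\sum_i(s+1+l(n-i))v_i$. A weight
$\mu\in\Lambda$ satisfies $\mu_i\le N+1-i$, so
$$
\sum_{i=1}^r\big(\mu_i-s-1-l(n-i)\big)\le(l-1)\binom r2-r .
$$
If $(l-1)(n-1)\le1$, this is negative for $1\le r\le n$. Then $v=0$ is the only
maximum point of $\la\mu,v\ra-h(v)$, and hence $\varphi_\lambda=\chi_\lambda$.

It remains to evaluate $\cD(0)$ at the points $x_\mu$. By \eqref{eq:S} it depends
on $s$ and $l$ only through $N$, and it is holomorphic in $x$ and $t$. We may
therefore compute it in the case $l=1$, $s=S$, $t_1=t$, with $|t|$ large. In that
case $T_2=T_1^2$, and $\Omega_k=0$ for $k>1$. The middle term of \eqref{eq:E}
contributes $(N-j+1)(t^{-j}-t^{1-j})$ to $\cE_j$ for $j\ge2$. Since
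$$
(N-j+1)\binom{N-j}{n-j}=s\sum_{i=j}^n\binom{N-i}{n-i},
$$
the polynomial \eqref{eq:e} reduces to \eqref{eq:l=1}. Formula \eqref{eq:BC} with
the exponents \eqref{eq:l=1} holds by \cite[Theorem 1.2]{IN1}. Comparing it with
Theorem \ref{thm:general}, we see that $\cD(0)$ is the right-hand side of
\eqref{eq:BC} without the product over $m$. \qed

\medskip\noindent
{\bf Proof of Corollary \ref{cor:Schur}.} Write $f\equiv f'$ if
$\pi(Uf)=\pi(Uf')$. We have $wf\equiv\sgn(w)f$. The twisted action of
$\epsilon_i\in L$ gives
\begin{equation}\label{eq:rel}
z^\mu\prod_{\beta_i>0}(1-c_\beta z^\beta)\equiv
q^{K/2+\mu_i}z^{\mu+K\epsilon_i}\prod_{\beta_i<0}(1-c_\beta z^\beta).
\end{equation}
All exponents in \eqref{eq:rel} are within $\ell^1$-distance $K/2$ of
$\mu+\frac K2\epsilon_i$. So if $\mu_i\ge-K/2$, their $\ell^1$-norms are at most
that of $\mu+K\epsilon_i$.

Consider the finite-dimensional space spanned by the monomials of norm at most a
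given large bound. At $c=0$ it is spanned by the $z^\mu$ $(\mu\in\Lambda)$ together
with those of the above relations that it contains. The same then holds over
$\mathbb Q(q,c)$. Hence for every monomial $f$, the vector $\pi(Uf)$ is a
$\mathbb Q(q,c)$-linear combination of the rows of
$M^\chi(c)=(\pi_{\mu'}(z^\mu U))_{\mu,\mu'\in\Lambda}$. We apply this with $q^kc$
in place of $c$, for large $k$. It shows that both $M$ and $M^\chi(c)$ are rational
matrices times $M^\chi(q^kc)$. So $\det M^\chi/D$ is rational, and it equals $1$ at
$c=0$. \qed

\medskip\noindent
{\bf Remark.} The passage from $\chi_\lambda$ to another basis cannot be avoided.
Take $n=2$, $s=-1$ and $l=4$, and let $\varepsilon_i$ be the elementary symmetric
functions of the $t_k^{-1}$. For $i=1$ and $\mu=(-4,1)$, the two sides of
\eqref{eq:rel} are exchanged by $z_1\to z_1^{-1}$, so each is equivalent to $0$.
Expanding, we find that
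$$
(1+\varepsilon_3-\varepsilon_1\varepsilon_4-\varepsilon_4^2)\lla\chi_{(2,0)},z\rra
-(\varepsilon_1+\varepsilon_2-\varepsilon_2\varepsilon_4-\varepsilon_3\varepsilon_4)
\lla\chi_{(1,1)},z\rra
$$
is a polynomial in $c$ times $\lla1,z\rra$. Let all $t_k^{-1}$ equal the solution
$u$ of $u+u^{-1}=1+\sqrt{-1}$ with $|u|<1$. By \eqref{eq:bound}, the series
converge for $|q|>|u|^8$. At this point the first coefficient vanishes and the
second does not. So $\det(\lla\chi_\lambda,x_\mu\rra)$ has two proportional rows
for every such $q$. Its dependence on $c$ therefore cannot be given by a product
of powers of factors $1\pm q^jc^m$.

\end{document}
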